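\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Na}{\mathbb N}
\newcommand{\Za}{\mathbb Z}
\newcommand{\Ra}{\mathbb R}
\newcommand{\Ta}{\mathbb T}
\newcommand{\Hi}{\mathcal H}
\newcommand{\Op}{\mathrm{Op}^W}
\newcommand{\e}{\epsilon}
\newcommand{\um}{\underline{m}}
\newcommand{\dd}{\mathrm d}

\begin{document}

\title{\bf Equidistribution of evolved coherent states for perturbed
quantized toral automorphisms: a proof by Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bouclet and De Bi\`evre proved that coherent states evolved by a quantized
perturbed hyperbolic automorphism of the two-torus equidistribute on a time
scale logarithmic in $\hbar$. We derive their theorem, on a longer time
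interval, from one elementary weighted $\ell^2$ inequality for the Fourier
coefficients of the evolved observable. The proof uses no Egorov theorem, no
classical mixing estimate and no invariant foliation.
\end{abstract}

\section{Introduction}

Schnirelman's theorem allows a quantized ergodic system to have exceptional
sequences of eigenfunctions which do not equidistribute, and quantized toral
automorphisms do have such sequences \cite{FNDB}. One way to limit this scarring
is to show that a localized state spreads over phase space within a time of
order $|\ln\hbar|$. For a hyperbolic matrix $A\in SL(2,\Za)$, with Lyapounov
exponent $\Gamma_A$, Bonechi and De Bi\`evre \cite{BonDB} proved that Gaussian
coherent states are equidistributed for times between $|\ln\hbar|/2\Gamma_A$
and $|\ln\hbar|/\Gamma_A$.

The main result of Bouclet and De Bi\`evre \cite[Theorems 4.3 and 4.7]{BDB}
concerns the nonlinear perturbations $U_\e=e^{-i\e\Op(g)/\hbar}M(A)$ of the
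quantum map $M(A)$. Let $\varphi^a_{\hbar,\kappa}$ be a coherent state centered
at $a$, of width $\hbar^\mu$ in position and $\hbar^{1-\mu}$ in momentum, and
let $\um=\min(\mu,1-\mu)$. Their result is that, for $\nu>0$ and $\e$ small
enough,
\begin{equation}\label{result}
\big\langle U_\e^t\varphi^a_{\hbar,\kappa},\,
\Op(f)\,U_\e^t\varphi^a_{\hbar,\kappa}\big\rangle
\longrightarrow\int_{\Ta^2}f(x)\,\dd x,\qquad \hbar\to0,
\end{equation}
for all $f\in C^\infty(\Ta^2)$, provided that
\begin{equation}\label{oldwindow}
\frac{\um+\nu}{\Gamma_\e}\,|\ln\hbar|\le t\le
\frac{2-\nu}{3\Gamma_\e}\,|\ln\hbar| .
\end{equation}
Here $\Gamma_\e=\Gamma_A+\e\Gamma_g$, and $\Gamma_g$ is a bound on the Hessian
of the analytic function $g$. (For $1/3<\mu<2/3$ they have $\max(\mu,1-\mu)$ in
place of $\um$, and for the other values of $\mu$ they assume a transversality
condition at $a$.) Their proof goes through the classical dynamics and has three
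ingredients: an Egorov expansion valid up to the upper time in
(\ref{oldwindow}), the sharp mixing rate of Blank, Keller and Liverani
\cite{BKL}, and a smoothing argument based on the $C^{1+\sigma}$ regularity of
the stable foliation.

In this paper we prove (\ref{result}) without any of these, for all smooth $g$
and all $\mu\in(0,1)$, and for times up to $(1-\nu)|\ln\hbar|/\Gamma_A$ (Theorem
\ref{main}). The idea is to write the evolved observable exactly as a Fourier
series in the phase space translations $T_n$,
$$
U_\e^{-t}\Op(f)U_\e^t=\int_{\Ta^2}f+\sum_{n\ne0}b_t(n)\,T_n ,
$$
and to follow the coefficients $b_t(n)$. The linear map sends the frequency $n$
to $A^{-1}n$. The perturbation acts through a skew-adjoint matrix whose entries
near $n$ are ${\mathcal O}(|n|)$, {\it uniformly in $\hbar$}, so that in time
$\e$ it transports $\ell^2$ mass only over a distance ${\mathcal O}(\e|n|)$
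(Lemma \ref{speed}). This is too little to compete with the hyperbolicity of
$A$. Hence, for all $t$ and all $\hbar$, $b_t$ lives on frequencies of size about
$e^{\Gamma_At}$ which stay away from the coordinate axes (Theorem
\ref{localization}). On the other hand, the expectation of $T_n$ in a coherent
state is negligible for such frequencies as long as
$\hbar^{-\um}\ll|n|\ll\hbar^{-1}$, and (\ref{result}) follows.

Several of the ideas involved are borrowed. Following Fourier modes is the method
of \cite{BonDB} in the case $\e=0$. Our weight is a polynomial analogue of the
weight $\exp(a|n_s|-a|n_u|)$ with which Faure and Roy \cite{FR} studied
classical analytic perturbations of $A$; anisotropic weights of polynomial type
appear in the work of Baladi and Tsujii \cite{BT} and of Faure, Roy and
Sj\"ostrand \cite{FRS}. Lemma \ref{speed} is proved by the usual energy method
for finite speed of propagation. What we have not found in the literature is
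the observation that such weights apply directly to the exact quantum
evolution, with constants independent of $\hbar$. A different approach to long
time propagation, through Lagrangian states and WKB expansions, is developed in
\cite{Sch,SVT,Tab}.

The proof of (\ref{result}) occupies Sections \ref{sec2} to \ref{sec41}. In
Section \ref{sec42} we recover the restriction on scarring obtained in
\cite{BDB}. Their Egorov theorem \cite[Theorem 3.1]{BDB} is of independent
interest, so we give a short proof of it in Appendix \ref{app}, which is not
used elsewhere in the paper.

\section{Weyl quantization and evolution of Fourier coefficients}\label{sec2}

We first fix the standard kinematics, for which we refer to \cite{BouDB} and
\cite[Section 2]{BonDB}. Let $2\pi\hbar N=1$ with $N\in\Na$, and
$\omega(\xi,\xi')=\xi_q\xi'_p-\xi_p\xi'_q$. The translations
$$
U_\hbar(\xi)\psi(q)=e^{i(\xi_pq-\xi_q\xi_p/2)/\hbar}\,\psi(q-\xi_q),
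\qquad \xi\in\Ra^2,
$$
satisfy $U_\hbar(\xi)U_\hbar(\xi')=e^{i\omega(\xi',\xi)/2\hbar}U_\hbar(\xi+\xi')$.
The state space $\Hi_\hbar(\kappa)$ is the $N$-dimensional Hilbert space of
tempered distributions on which $U_\hbar(1,0)$ and $U_\hbar(0,1)$ act by phases
prescribed by $\kappa$. It is the image of ${\mathcal S}(\Ra)$ under a
periodization operator $S=\sum_{m\in\Za^2}c_mU_\hbar(m)$, with $|c_m|=1$ and
$c_0=1$, and its scalar product is
\begin{equation}\label{scalar}
\langle S\psi,S\psi'\rangle=\sum_{m\in\Za^2}c_m\,
\langle\psi,U_\hbar(m)\psi'\rangle_{L^2(\Ra)} .
\end{equation}
The operators $T_n=U_\hbar(n/N)$, $n\in\Za^2$, commute with $S$ and are unitary
on $\Hi_\hbar(\kappa)$. The Weyl quantization of
$f(x)=\sum_nf_ne^{2i\pi\omega(x,n)}\in C^\infty(\Ta^2)$ is $\Op(f)=\sum_nf_nT_n$.

Fix $A\in SL(2,\Za)$ with spectral radius $\lambda=e^{\Gamma_A}>1$, and a real
valued $g\in C^\infty(\Ta^2)$. As usual, $\kappa$ is chosen so that the
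metaplectic operator $M(A)$ acts unitarily on $\Hi_\hbar(\kappa)$. It satisfies
$M(A)^{-1}\Op(f)M(A)=\Op(f\circ A)$, that is,
\begin{equation}\label{linear}
M(A)^{-1}T_nM(A)=T_{Bn},\qquad B:=A^{-1}.
\end{equation}
We set $U_\e=e^{-i\e\Op(g)/\hbar}M(A)$. Below, constants never depend on
$\hbar$, $\kappa$, $\e$ or $t$.

The composition law of the translations gives
$\frac i\hbar[T_k,T_m]=4\pi N\sin(\pi\omega(k,m)/N)\,T_{k+m}$. Therefore, for
any rapidly decreasing sequence $b$ on $\Za^2$,
\begin{equation}\label{commutator}
\frac i\hbar\Big[\Op(g),\sum_nb(n)T_n\Big]=\sum_n(Kb)(n)\,T_n,
\end{equation}
where $K$ is the matrix
$$
K(n,m)=4\pi N\sin\Big(\frac{\pi\omega(n,m)}N\Big)\,g_{n-m}.
$$
Since $g_{-k}=\overline{g_k}$ and $|\sin x|\le|x|$, we have
\begin{equation}\label{K}
\overline{K(m,n)}=-K(n,m),\qquad
|K(n,m)|\le4\pi^2\,|\omega(n,n-m)|\,|g_{n-m}| .
\end{equation}
These are the only properties of $K$ used in our estimates, and they do not
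involve $N$. For fixed $N$ we also have $|K(n,m)|\le4\pi N|g_{n-m}|$, so $K$ is
bounded on every $\ell^2$ space with weight $(1+|n|)^p$. Thus $e^{\tau K}$
preserves rapid decrease, and the series below can be differentiated in $\tau$
and rearranged freely.

\begin{prop}\label{exact}
For $f\in C^\infty(\Ta^2)$, define $b_0(0)=0$, $b_0(n)=f_n$ for $n\ne0$, and
\begin{equation}\label{recursion}
b_{t+1}(Bn)=(e^{\e K}b_t)(n),\qquad n\in\Za^2,\ t\in\Na .
\end{equation}
Then $b_t(0)=0$, $\|b_t\|_{\ell^2}=\|b_0\|_{\ell^2}$ and
$U_\e^{-t}\Op(f)U_\e^t=\int_{\Ta^2}f+\sum_nb_t(n)T_n$.
\end{prop}

\begin{proof}
By (\ref{K}), $K(0,m)=0$ and $e^{\e K}$ is unitary on $\ell^2$, which gives the
first two statements. By (\ref{commutator}), $F(\tau)=\sum_n(e^{\tau K}b)(n)T_n$
solves $F'=\frac i\hbar[\Op(g),F]$, so that
$F(\e)=e^{i\e\Op(g)/\hbar}F(0)e^{-i\e\Op(g)/\hbar}$. Now use (\ref{linear}) and
induction on $t$.
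\end{proof}

\section{Frequency localization for perturbed hyperbolic maps}\label{sec3}

The purpose of this section is to locate the sequence $b_t$. There is no
restriction relating $t$ and $\hbar$ in the following result.

\begin{theo}\label{localization}
Let $0<\delta<\Gamma_A$. There exist $\e_0,c>0$, depending only on $A,g,\delta$,
such that the sets
$$
\Omega_t=\Big\{n\in\Za^2\ :\ c\,e^{(\Gamma_A-\delta)t}\le|n_q|,\,|n_p|\le
c^{-1}e^{(\Gamma_A+\delta)t}\Big\}
$$
satisfy, for all $f\in C^\infty(\Ta^2)$, $|\e|\le\e_0$ and $t,N\in\Na$,
\begin{equation}\label{tail}
\sum_{n\notin\Omega_t}|b_t(n)|\le C_f\,e^{-t}.
\end{equation}
Consequently, for all $\psi\in\Hi_\hbar(\kappa)$,
\begin{equation}\label{criterion}
\Big|\big\langle U_\e^t\psi,\Op(f)U_\e^t\psi\big\rangle-\|\psi\|^2\int_{\Ta^2}f\Big|
\le C_f\Big(e^{-t}\|\psi\|^2+e^{4\Gamma_At}\sup_{n\in\Omega_t}
|\langle\psi,T_n\psi\rangle|\Big).
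\end{equation}
\end{theo}

The proof uses weights built from the function
$$
H(x)=1+x\quad(x\ge0),\qquad H(x)=\frac1{1-x}\quad(x\le0),
$$
which is positive and $C^1$, with $0<H'\le1$. For $r\ge1$ put $W=H^r$. Then
$W'(x)$ equals $r(1+x)^{r-1}$ for $x\ge0$ and $r(1-x)^{-r-1}$ for $x\le0$, so
that $W'(y)\le(1+|x-y|)^{2r}W'(x)$ for all $x,y$. By the mean value theorem,
\begin{equation}\label{temperate}
|W(x)-W(y)|\le|x-y|\,(1+|x-y|)^{2r}\,W'(x).
\end{equation}
The first lemma controls the perturbation.

\begin{lemm}\label{speed}
Let $\|\cdot\|$ be a norm on $\Ra^2$, $r\ge1$ and $0<\eta\le1$. There exists
$\e_0>0$, independent of $N$, such that for $|\e|\le\e_0$, every $1$-Lipschitz
function $\ell:(\Ra^2,\|\cdot\|)\to\Ra$ and every rapidly decreasing $b$,
$$
\sum_nW\big(\ell(n)-\eta\|n\|\big)\,|(e^{\e K}b)(n)|^2\le
\sum_nW(\ell(n))\,|b(n)|^2 .
$$
\end{lemm}

\begin{proof}
Changing $g$ into $-g$, we may assume $\e\ge0$. By (\ref{K}),
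$|K(n,n-k)|\le C_1\|n\|\,\|k\|\,|g_k|$, where $C_1$ depends only on the norm. Set
$$
C_0=1+2C_1\sum_k\|k\|^2(1+2\|k\|)^{2r}|g_k|,\qquad \e_0=\eta/C_0 .
$$
For $0\le\tau\le\e$, the function $\ell_\tau(n)=\ell(n)-C_0\tau\|n\|$ is
$2$-Lipschitz. With $w=W\circ\ell_\tau$, (\ref{temperate}) therefore gives
\begin{equation}\label{rowsum}
\sum_m|w(n)-w(m)|\,|K(n,m)|\le C_0\|n\|\,W'(\ell_\tau(n)).
\end{equation}
Let $v=e^{\tau K}b$. Since $K$ is skew-adjoint,
$$
\frac{\dd}{\dd\tau}\sum_nw(n)|v(n)|^2=
-C_0\sum_n\|n\|\,W'(\ell_\tau(n))\,|v(n)|^2
+\sum_{n,m}\big(w(n)-w(m)\big)K(n,m)\,\overline{v(n)}\,v(m).
$$
We have $|v(n)v(m)|\le\frac12(|v(n)|^2+|v(m)|^2)$, and
$|w(n)-w(m)|\,|K(n,m)|$ is symmetric in $n,m$. So the double sum is at most
$\sum_n|v(n)|^2\sum_m|w(n)-w(m)|\,|K(n,m)|$, and the derivative is nonpositive by
(\ref{rowsum}). Integrate from $0$ to $\e$ and use $C_0\e\le\eta$.
\end{proof}

We next adapt the norm to $B$. Let $u,s$ be nonzero linear forms on $\Ra^2$ with
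$$
|u(Bn)|=\lambda|u(n)|,\qquad |s(Bn)|=\lambda^{-1}|s(n)|,
$$
and define
$$
\|n\|=|u(n)|+|s(n)|,\qquad \ell_\pm(n)=|s(n)|\pm|u(n)| .
$$
Both $\ell_+$ and $\ell_-$ are $1$-Lipschitz. The eigenline $\{s=0\}$ is not a
coordinate axis, since a triangular matrix in $SL(2,\Za)$ has eigenvalues
$\pm1$. Multiplying $s$ by a large constant, we can thus assume that
\begin{equation}\label{cone}
\mbox{the cone }\{\ell_-\le0\}\mbox{ meets the coordinate axes only at }0 .
\end{equation}
Given $\delta\in(0,\Gamma_A)$, put $\theta=e^{-\delta/2}$, $\eta=(1-\theta)/2$ and
$\Lambda=\theta\lambda>1$. As $1-\eta>\theta$ and $(1+\eta)\theta<1$, the number
$$
c_0=\min\Big(\frac{1-\eta}\Lambda-\frac1\lambda,\ \lambda-(1+\eta)\Lambda\Big)
$$
is positive. Multiplying $u$ and $s$ by the same large constant, we can also
assume that $c_0\|n\|\ge\Lambda$ for all $n\in\Za^2\setminus\{0\}$. The second
lemma says that the linear map absorbs the loss $\eta\|n\|$ of the first one.

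\begin{lemm}\label{gain}
For all $n\in\Za^2\setminus\{0\}$,
$$
H\big(\ell_\pm(Bn)\big)\le\theta^{-1}\lambda^{\pm1}\,
H\big(\ell_\pm(n)-\eta\|n\|\big).
$$
\end{lemm}

\begin{proof}
For the upper sign,
$1+\|Bn\|\le1+\lambda\|n\|\le\theta^{-1}\lambda\,(1+(1-\eta)\|n\|)$. For the
lower sign, let $x=\ell_-(n)-\eta\|n\|=(1-\eta)|s(n)|-(1+\eta)|u(n)|$. Then
$$
\ell_-(Bn)=\frac{|s(n)|}\lambda-\lambda|u(n)|
\le\frac{1-\eta}\Lambda|s(n)|-(1+\eta)\Lambda|u(n)|-c_0\|n\|
\le\min\Big(\Lambda x,\frac x\Lambda\Big)-\Lambda .
$$
If $x\le0$, we conclude with
$H(\Lambda x-\Lambda)=(1+\Lambda(1-x))^{-1}\le H(x)/\Lambda$. If $x\ge0$, we use
$H'\le1$ to get $H(x/\Lambda-\Lambda)\le H(-\Lambda)+x/\Lambda\le H(x)/\Lambda$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{localization}]
Fix $r\ge4$ with $r\delta/2\ge4(\Gamma_A+\delta)+2$, and take $\e_0$ from Lemma
\ref{speed}. Set
$$
E_\pm(t)=\sum_nW(\ell_\pm(n))\,|b_t(n)|^2,\qquad
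\rho_\pm=e^{(\Gamma_A\pm\delta)t}\ge1 .
$$
The term $n=0$ vanishes. So (\ref{recursion}), Lemma \ref{gain} and Lemma
\ref{speed} give $E_\pm(t+1)\le(\theta^{-1}\lambda^{\pm1})^rE_\pm(t)$, and hence
\begin{equation}\label{moments}
E_+(t)\le C_f\,\rho_+^{\,r}\,e^{-r\delta t/2},\qquad
E_-(t)\le C_f\,\rho_-^{-r}\,e^{-r\delta t/2}.
\end{equation}
By (\ref{cone}), for $c$ small enough $\Omega_t$ contains all lattice points with
$\ell_-(n)\le0$ and $\rho_-\le\|n\|\le\rho_+$. A point $n\notin\Omega_t$ thus
satisfies either $\|n\|>\rho_+$, or else $\|n\|\le\rho_+$ and
$\ell_-(n)\ge-\rho_-$. In the first case
$W(\ell_+(n))\ge\|n\|^4\rho_+^{\,r-4}$, and in the second
$W(\ell_-(n))\ge(2\rho_-)^{-r}$. Therefore
$$
\sum_{n\notin\Omega_t}\|n\|^4|b_t(n)|^2\le
\rho_+^4\Big(\rho_+^{-r}E_+(t)+(2\rho_-)^rE_-(t)\Big)\le C_f\,e^{-2t},
$$
by (\ref{moments}) and the choice of $r$. Since
$\sum_{n\ne0}\|n\|^{-4}<\infty$, the Cauchy--Schwarz inequality yields
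(\ref{tail}). Finally, (\ref{criterion}) follows from (\ref{tail}) and
Proposition \ref{exact}, because $\Omega_t$ has ${\mathcal O}(e^{4\Gamma_At})$
elements and $|b_t(n)|\le\|b_0\|_{\ell^2}$.
\end{proof}

\section{Equidistribution of evolved localized states}

\subsection{Generalized coherent states}\label{sec41}

Let $\varphi\in{\mathcal S}(\Ra)$ with $\|\varphi\|_{L^2}=1$, and let $0<\mu<1$.
The coherent states of \cite{BDB} are
$$
\varphi^a_{\hbar,\kappa}=S\,U_\hbar(a)\varphi_\hbar,\qquad
\varphi_\hbar(q)=\hbar^{-\mu/2}\varphi(q/\hbar^\mu),\qquad a\in\Ra^2 .
$$
A change of variable gives
$$
V_\hbar(\xi):=\langle\varphi_\hbar,U_\hbar(\xi)\varphi_\hbar\rangle_{L^2}
=V\big(\hbar^{-\mu}\xi_q,\ \hbar^{\mu-1}\xi_p\big),
$$
where $V(z)=\int e^{iyz_p}\,\overline{\varphi(y+z_q/2)}\,\varphi(y-z_q/2)\,\dd y$.
This is a Schwartz function, being a partial Fourier transform of one. From
(\ref{scalar}) and the composition law we obtain
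\begin{equation}\label{matrix}
\big|\langle\varphi^a_{\hbar,\kappa},T_n\varphi^{a'}_{\hbar,\kappa}\rangle\big|
\le\sum_{m\in\Za^2}\big|V_\hbar(a'-a+m+n/N)\big| .
\end{equation}
Both $\hbar^{-\mu}$ and $\hbar^{\mu-1}$ are at least $\hbar^{-\um}$, with
$\um=\min(\mu,1-\mu)>0$, so
\begin{equation}\label{alias}
\sum_{m\ne0}|V_\hbar(m+\xi)|={\mathcal O}(\hbar^\infty)
\qquad\mbox{uniformly for }|\xi|\le1/2 .
\end{equation}
In particular, (\ref{scalar}) shows that
$\|\varphi^a_{\hbar,\kappa}\|^2=1+{\mathcal O}(\hbar^\infty)$. We can now prove
the main result.

\begin{theo}\label{main}
Let $A\in SL(2,\Za)$ with $\Gamma_A>0$, let $g\in C^\infty(\Ta^2)$ be real valued
and let $0<\nu<1$. There exists $\e_0=\e_0(A,g,\nu)>0$ such that, for all
$\mu\in(0,1)$, $\varphi$ as above and $f\in C^\infty(\Ta^2)$,
$$
\big\langle U_\e^t\varphi^a_{\hbar,\kappa},\,
\Op(f)\,U_\e^t\varphi^a_{\hbar,\kappa}\big\rangle
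=\int_{\Ta^2}f(x)\,\dd x+{\mathcal O}(\hbar^{\nu/\Gamma_A}),\qquad\hbar\to0,
$$
uniformly for $|\e|\le\e_0$, $a\in\Ra^2$ and all integers $t$ such that
\begin{equation}\label{window}
\frac{\um+\nu}{\Gamma_A}\,|\ln\hbar|\le t\le\frac{1-\nu}{\Gamma_A}\,|\ln\hbar| .
\end{equation}
\end{theo}

\begin{proof}
Apply Theorem \ref{localization} with $\delta=\nu\Gamma_A/2$. By (\ref{window}),
$e^{-t}\le\hbar^{\nu/\Gamma_A}$, $e^{4\Gamma_At}\le\hbar^{-4}$ and
$\delta t\le\frac\nu2|\ln\hbar|$. Every $n\in\Omega_t$ thus satisfies
$$
c\,\hbar^{-\um-\nu/2}\le|n_q|,\,|n_p|\le c^{-1}\hbar^{-1+\nu/2}.
$$
Consider (\ref{matrix}) with $a'=a$. The upper bound gives $n/N\to0$, so the
terms $m\ne0$ sum to ${\mathcal O}(\hbar^\infty)$ by (\ref{alias}). The term $m=0$
is $|V(2\pi\hbar^{1-\mu}n_q,2\pi\hbar^\mu n_p)|$. By the lower bound, one of these
two arguments has modulus at least $c\,\hbar^{-\nu/2}$, so this term is
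${\mathcal O}(\hbar^\infty)$ too. The result follows from (\ref{criterion}).
\end{proof}

\noindent{\bf Remark.} This contains Theorems 4.3 and 4.7 of \cite{BDB}, in which
$\e_0$ also depends on $\nu$ (explicitly in the former, and through its proof in
the latter). Indeed, $\Gamma_\e\to\Gamma_A$ as $\e\to0$. So, given $\nu>0$, the
interval (\ref{oldwindow}) is contained for small $\e$ in the interval
(\ref{window}) associated with $\nu'=\min(\nu/2,1/4)$. Neither the analyticity of
$g$ nor the transversality condition is needed. For $\mu=1/2$, (\ref{window}) is
the interval found in \cite{BonDB} for the unperturbed map.

\subsection{Concentration of eigenstates}\label{sec42}

The same argument applies to superpositions of coherent states centered in a
small ball. We take $\mu=1/2$ in this subsection.

\begin{coro}\label{scar}
Let $0<\beta\le1/2$. There exists $\e_0>0$ such that the following holds for
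$|\e|\le\e_0$. Suppose that $\Psi_\hbar\in\Hi_\hbar(\kappa)$ satisfies
$\|\Psi_\hbar\|\to1$ and $\|\Psi_\hbar-\psi_\hbar\|\to0$, where
$$
\psi_\hbar=\frac1{2\pi\hbar}\int_{|a|\le\hbar^\beta}
\alpha_\hbar(a)\,\varphi^a_{\hbar,\kappa}\,\dd a,
\qquad\sup_{\hbar,a}|\alpha_\hbar(a)|<\infty .
$$
Then, with $t=\lfloor(1-\beta/2)|\ln\hbar|/\Gamma_A\rfloor$, we have
$\langle U_\e^t\Psi_\hbar,\Op(f)U_\e^t\Psi_\hbar\rangle\to\int_{\Ta^2}f$ for all
$f\in C^\infty(\Ta^2)$. In particular, the $\Psi_\hbar$ cannot be eigenvectors of
$U_\e$ such that $\langle\Psi_\hbar,\Op(f)\Psi_\hbar\rangle\to f(0)$ for all $f$.
\end{coro}

\begin{proof}
As $\|\Op(f)\|\le\sum|f_n|$, we may replace $\Psi_\hbar$ by $\psi_\hbar$ in the
first statement. Apply Theorem \ref{localization} with $\delta=\beta\Gamma_A/4$.
For $n\in\Omega_t$ we have
$C^{-1}\hbar^{3\beta/4}\le|n/N|\le C\hbar^{\beta/4}$. Hence, for small $\hbar$,
$$
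|a'-a+m+n/N|\ge\hbar^{3\beta/4}(1+|m|)/C',\qquad
|a|,|a'|\le\hbar^\beta,\ m\in\Za^2 .
$$
Since $3\beta/4<1/2$, (\ref{matrix}) gives
$\langle\psi_\hbar,T_n\psi_\hbar\rangle={\mathcal O}(\hbar^\infty)$, and
(\ref{criterion}) proves the first statement. For eigenvectors, the expectation
of $\Op(f)$ does not depend on $t$, which gives the second.
\end{proof}

With $\varphi$ Gaussian and $\beta=1/2-\sigma$, this is \cite[Corollary
4.10]{BDB}, with the range $\sigma<1/38$ replaced by $\sigma<1/2$. Entropy
methods, surveyed in \cite{Non}, have since given restrictions on scarring
which require no rate of concentration.

\appendix

\section{The Egorov expansion for logarithmic times}\label{app}

We prove here \cite[Theorem 3.1]{BDB}, for smooth rather than analytic symbols.
The method is the classical one of Bouzouina and Robert \cite{BR}, and the
constant $2/3$ was also obtained by Guedes Bonthonneau \cite{GB}; we claim no
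novelty for either. The saving with respect to \cite{BDB} comes from truncating
the expansion once, instead of composing $t$ truncated expansions, so that only
a fixed number of derivatives is involved.

Let ${\mathcal M}$ be $\Ra^{2d}$ or $\Ta^{2d}$, with Hilbert space $L^2(\Ra^d)$ or
$\Hi_\hbar(\kappa)$ respectively. Let ${\mathcal B}$ be the space of smooth
functions on ${\mathcal M}$ which are bounded with all their derivatives. Take any
symplectic integer matrix $A$ and a real valued $g\in{\mathcal B}$, with
Hamiltonian vector field $X$, and define $U_\e$ as before.

We use two standard facts (see the appendix of \cite{BR}, and \cite[Chapter
4]{Zw}), which hold for $0<\hbar\le1$ with an integer $p$ depending only on $d$.
First, $\|\Op(a)\|\le C\|a\|_{C^p}$. Second,
$\Op(a)\Op(b)=\Op(\sum_{l<J}\hbar^l\,a\#_lb+\hbar^Jr_J)$, where $\#_l$ is a
bidifferential operator of order $l$ in each argument,
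$a\#_lb=(-1)^l\,b\#_la$, and
$\|r_J\|_{C^k}\le C_{J,k}\|a\|_{C^{J+k+p}}\|b\|_{C^{J+k+p}}$. On the torus, the
first fact follows from $\|\Op(a)\|\le\sum|a_n|$, and the second is the case of
periodic symbols. Hence, with $c_d=2p+1$,
\begin{equation}\label{moyal}
\Big\|\frac i\hbar[\Op(g),\Op(a)]-\sum_{l<J}\hbar^l\,\Op(P_la)\Big\|
\le C_J\,\hbar^J\|a\|_{C^{J+c_d}},
\end{equation}
where $P_la=i(g\#_{l+1}a-a\#_{l+1}g)$ is a differential operator of order $l+1$
with coefficients in ${\mathcal B}$. It vanishes for odd $l$, and
$P_0=X\cdot\nabla$.

Given $f\in{\mathcal B}$, define $f_j(\tau)\in{\mathcal B}$, for $j\in\Na$ and
$\tau\ge0$, by $f_0(0)=f$, $f_j(0)=0$ for $j\ge1$, and
\begin{equation}\label{hierarchy}
\partial_\tau f_j=\e\sum_{l\le j}P_lf_{j-l}\quad\mbox{on each }[t,t+1),
\qquad f_j(t+1)=f_j\big((t+1)^-\big)\circ A,\qquad t\in\Na .
\end{equation}
This triangular system of transport equations is solved by integration along the
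flow of $X$. By linearity, one unit of time acts as
$f_j(t+1)=\sum_{l\le j}\tilde L_lf_{j-l}(t)$, where $\tilde L_lf:=f_l(1)$. Thus
$$
f_j(t)=\sum_{l_1+\cdots+l_t=j}\tilde L_{l_1}\cdots\tilde L_{l_t}f ,
$$
which is the coefficient ${\mathcal L}_j^tf$ of \cite{BDB}. Finally, fix any norm on
$\Ra^{2d}$ and, using the associated operator norm, set
$\gamma_A=\ln\|A\|\ge0$ and $\gamma_g=\sup_x\|DX(x)\|$.

\begin{theo}\label{egorov}
For all $f\in{\mathcal B}$ and $J\ge1$ there exists $C$ such that, for
$0\le\e\le1$, $0<\hbar\le1$ and $t\in\Na$,
$$
\Big\|U_\e^{-t}\Op(f)U_\e^t-\sum_{j<J}\hbar^j\,\Op({\mathcal L}_j^tf)\Big\|
\le C\,\hbar^J(1+\e t)^C\,e^{(3J/2+c_d)(\gamma_A+\e\gamma_g)t}.
$$
\end{theo}

\begin{proof}
Write $|a|_k=\sup_x\|D^ka(x)\|$, with the norm of $k$-linear forms, and
$\rho(\tau)=\exp(\gamma_A\lfloor\tau\rfloor+\e\gamma_g\tau)$. We claim that
\begin{equation}\label{growth}
|f_j(\tau)|_k\le C_{j,k}\,(1+\e\tau)^{C_{j,k}}\,\rho(\tau)^{k+3j/2}.
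\end{equation}
Apply $D^k$ to (\ref{hierarchy}). The result expresses
$(\partial_\tau-\e X\cdot\nabla)D^kf_j$ as a sum of two parts. The $k$ terms in
which exactly one derivative falls on $X$ have total norm at most
$\e k\gamma_g|f_j|_k$. The others are bounded by $C\e\sum|f_{j'}|_{k'}$, the sum
being over the pairs such that
$$
j'=j,\ \ k'<k,\qquad\mbox{or}\qquad j'\le j-2,\ \ k'\le k+j-j'+1 .
$$
All these pairs satisfy $k'+3j'/2\le k+3j/2$. We integrate along the flow of $X$,
apply Gronwall's lemma, and use $|a\circ A|_k\le e^{k\gamma_A}|a|_k$ at integer
times. This gives
$$
\rho(\tau)^{-k}|f_j(\tau)|_k\le|f_j(0)|_k
+C\e\int_0^\tau\rho(\sigma)^{-k}\sum|f_{j'}(\sigma)|_{k'}\,\dd\sigma .
$$
Since $\rho\ge1$ is nondecreasing, (\ref{growth}) follows by induction on $j$
and, for fixed $j$, on $k$.

Now let $F(\tau)=\sum_{j<J}\hbar^j\Op(f_j(\tau))$. Apply (\ref{moyal}) at order
$J-j$ to $f_j$. Between integer times, (\ref{hierarchy}) and (\ref{growth}) then
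give
$$
\Big\|F'-\frac{i\e}\hbar[\Op(g),F]\Big\|
\le C\e\,\hbar^J\sum_{j<J}\|f_j\|_{C^{J-j+c_d}}
\le C\e\,\hbar^J(1+\e\tau)^C\rho(\tau)^{3J/2+c_d}.
$$
At integer times, $F$ is conjugated exactly by $M(A)$. As all the propagators are
unitary, Duhamel's formula bounds $\|U_\e^{-t}\Op(f)U_\e^t-F(t)\|$ by the integral
of the right hand side over $[0,t]$.
\end{proof}

In \cite[Theorem 3.1]{BDB}, $A=P^{-1}DP$ with $D$ real and diagonal, and the
norm is $x\mapsto|Px|$. Then $\gamma_A=\Gamma_A$, and $\gamma_g\le\Gamma_g$
because $\Gamma_g$ is the supremum of the norm of $DX$ over a complex
neighborhood of $\Ra^{2d}$. If $\Gamma_g=0$, $g$ is constant and there is no
remainder. Otherwise, for $0<\nu<2$ and
$\Gamma_\e t\le\frac{2-\nu}3|\ln\hbar|$, we have
$\e t\le|\ln\hbar|/\Gamma_g$, and the bound of Theorem \ref{egorov} is
$$
{\mathcal O}\big(|\ln\hbar|^C\,\hbar^{\nu J/2-2c_d/3}\big).
$$
It tends to $0$ for every $J>4c_d/(3\nu)$, uniformly in $\e\in[0,1]$, which is the
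assertion of that theorem.

\end{document}
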